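\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\qn}{\ensuremath{\operatorname{qn}}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\title{The Queue-Number of Planar Posets of Large Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
 A conjecture of Heath and Pemmaraju says that posets of width $w$ have queue-number at most $w$. It fails in general but is open for planar posets, where Knauer, Micek, and Ueckerdt placed the maximum queue-number between $w$ and $3w-2$. We prove the planar conjecture asymptotically: every planar poset of width $w$ has queue-number at most $w+O(\sqrt{w}\log^{3/2}w)$. In particular, the maximum is $(1+o(1))w$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a \emph{queue layout} of a graph, the vertices are arranged in a linear order $L$ and the edges are split into \emph{queues}, none of which contains two nested edges.
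Here edges $a_1b_1,\ldots,a_kb_k$ are called \emph{nested}, or a \emph{rainbow}, if
\[
 a_1 <_L \cdots <_L a_k <_L b_k <_L \cdots <_L b_1 .
\]
We call $a_kb_k$ the \emph{innermost} edge of this rainbow.
Queue layouts go back to Heath and Rosenberg~\cite{HR-92}, who showed that the number of queues required for a fixed $L$ is the size of a largest rainbow.

Heath and Pemmaraju~\cite{HP-97} carried the notion over to finite posets.
A relation $a<b$ of a poset $P$ is a \emph{cover} if no element lies strictly between $a$ and $b$.
We write it as $ab$ and call $a$ its \emph{tail} and $b$ its \emph{head}.
The covers are the edges of the \emph{cover graph} $G_P$.
A \emph{diagram} of $P$ is a drawing of $G_P$ in which each cover is a curve rising strictly from its tail to its head, and $P$ is \emph{planar} if it has a diagram without crossings.
The \emph{queue-number} $\qn(P)$ is the minimum, over all linear extensions of $P$, of the size of a largest rainbow of covers.
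The \emph{width} of $P$ is the size of a largest antichain.

Heath and Pemmaraju bounded the queue-number of posets of width $w$ by $w^2$ and conjectured the bound $w$.
This is true for $w=2$~\cite{KMU-18}, but Alam, Bekos, Gronemann, Kaufmann, and Pupyrev~\cite{ABGKP-20} refuted it for every $w\geq 3$.
Felsner, Ueckerdt, and Wille~\cite{FUW-21} then obtained the lower bound $w^2/8$.
The conjecture also fails for $2$-dimensional posets~\cite{Pup-22}, where Zhang~\cite{Zha-26} recently reached $(1/4-o(1))w^2$.
The planar case, singled out as an open problem in both~\cite{ABGKP-20} and~\cite{FUW-21}, has survived.

\begin{conjecture}[Heath and Pemmaraju~\cite{HP-97}, planar case]\label{conj:planar}{\ \\}
 If $P$ is planar and has width $w$, then $\qn(P)\leq w$.
\end{conjecture}

Although planar graphs have bounded queue-number~\cite{DJMMUW-20}, planar posets do not.
The first bounds on their maximum queue-number at width $w$ were $\lceil\sqrt w\rceil$ and $4w-1$~\cite{HP-97}.
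Knauer, Micek, and Ueckerdt~\cite{KMU-18} improved these to $w$ and $3w-2$, and they proved Conjecture~\ref{conj:planar} for posets with a minimum $0$ and a maximum $1$.
To our knowledge these are the best bounds so far.
We remove the factor $3$.

\begin{theorem}\label{thm:main}
 Every planar poset of width $w\geq 2$ has queue-number at most
 \[
  w+660\sqrt{w}\,\bigl(1+\log_{4/3}w\bigr)^{3/2} \;=\; w+O\bigl(\sqrt{w}\log^{3/2}w\bigr).
 \]
\end{theorem}

Together with the planar posets of width $w$ and queue-number $w$ from~\cite{KMU-18}, this determines the maximum asymptotically.

\begin{corollary}\label{cor:asymptotic}
 The largest queue-number of a planar poset of width $w$ is $(1+o(1))w$.
\end{corollary}

Conjecture~\ref{conj:planar} itself remains open.
We have not optimized the constants, and as stated Theorem~\ref{thm:main} is better than $3w-2$ only for large $w$ (from about $10^{11}$ on).

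The proof in~\cite{KMU-18} adds up to $2w-2$ relations to obtain a planar poset with $0$ and $1$, and spends a queue on each of them.
We instead cut the poset into \emph{cells}, each contained in a planar poset with $0$ and $1$, and arrange the cells at random.
Three ingredients come from earlier work.
Inside a cell we use the leftmost linear extension, whose rainbows were split into two types in~\cite{KMU-18} in order to bound them by the height.
The cells are found by repeatedly removing an independent set from a planar graph, as in Kirkpatrick's hierarchy for point location~\cite{Kir-83}.
The final union bound is modelled on the proof of Dujmovi\'c and Wood~\cite{DW-04} that a graph with $m$ edges has queue-number $O(\sqrt m)$.

\paragraph{Organization of the paper.}
Section~\ref{sec:lattices} fixes notation and treats planar posets with $0$ and $1$.
In Section~\ref{sec:cells} we construct the cells.
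In Section~\ref{sec:rainbows} we show that the size of a rainbow exceeds the width by at most a constant for each cell that it meets (Proposition~\ref{prop:few-cells}).
In Section~\ref{sec:width} we order the cells so that every rainbow meets few of them (Proposition~\ref{prop:random}) and deduce Theorem~\ref{thm:main}.

\section{Planar Posets with 0 and 1}
\label{sec:lattices}

From now on, $P$ is a planar poset of width $w$ with a fixed crossing-free diagram.
After a small perturbation, no two elements are drawn at the same height.
A \emph{directed path} is a path of $G_P$ that traverses each cover from its tail to its head.
A set $X\subseteq P$ is \emph{connected} if it induces a connected subgraph of $G_P$, and the \emph{components} of a set are those of the subgraph it induces.
The set $X$ is \emph{convex} if $x\leq y\leq z$ and $x,z\in X$ imply $y\in X$.
In this case the covers of the subposet $X$ are the covers of $P$ with both ends in $X$.
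For $s\leq t$, the \emph{interval} $[s,t]=\{x: s\leq x\leq t\}$ is therefore a planar poset with $0$ and $1$.
For $s<t$, the sets $[s,t)=[s,t]\setminus\{t\}$ and $(s,t]=[s,t]\setminus\{s\}$ are connected.

Let $x$ and $y$ be incomparable elements of a common interval, with $x$ drawn lower than $y$.
Take a directed path $\alpha$ that starts lower than $x$ and ends in $y$, and a directed path $\beta$ that starts in $x$ and ends higher than $y$.
Since $x\not\leq y$, the two paths are disjoint.
So one of them stays to the left of the other at all heights between those of $x$ and $y$.
If this is $\beta$, we say that $x$ is \emph{left of} $y$, and otherwise that $y$ is left of $x$.
The outcome can be read off from $\alpha$ alone at the height of $x$, and from $\beta$ alone at the height of $y$.
Hence it depends on neither path.
In particular, \emph{it does not depend on the interval in which we view $x$ and $y$.}

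We use the following classical facts~\cite{BFR-72,KR-75}.
Every interval $I$ of $P$ is a lattice, and the relation ``left of'' is transitive on $I$.
Moreover, putting $x$ before $y$ whenever $x<y$ or $x$ is left of $y$ defines a linear order on $I$, its \emph{leftmost linear extension}.

The next lemma gives another proof of the result of~\cite{KMU-18} that Conjecture~\ref{conj:planar} holds for posets with $0$ and $1$.
Its two cases correspond to the two types of nestings in that paper.

\begin{lemma}\label{lem:leftmost}
 Let $R$ be a rainbow in the leftmost linear extension of an interval.
 Then one can choose one end of each cover in $R$ so that the chosen elements form an antichain.
\end{lemma}

\begin{proof}
 Let $R$ consist of $a_1b_1,\ldots,a_kb_k$, with $a_kb_k$ innermost.
 For the innermost cover we choose $m=a_k$.
 For $i<k$, the element $m$ comes after $a_i$ and before $b_i$, and there are two cases.
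 \begin{itemize}
  \item If $a_i<m$, then $m\not<b_i$ since $a_ib_i$ is a cover. So $m$ is left of $b_i$. We choose $b_i$.
  \item Otherwise $a_i$ is left of $m$. Then $m$ is not left of $b_i$, by transitivity and $a_i<b_i$. So $m<b_i$. We choose $a_i$.
 \end{itemize}
 All chosen tails other than $m$ are left of $m$, and $m$ is left of all chosen heads.
 It remains to compare two heads, or two tails, with indices $i<j<k$.

 Suppose that $b_i$ and $b_j$ are chosen and $b_j<b_i$.
 The join $a_i\vee a_j$ lies in $[a_i,b_i]$, and it is not $a_i$ because $a_j$ comes after $a_i$.
 Thus it equals $b_i$.
 Since $a_i,a_j<m$, we get $b_i\leq m$, a contradiction.

 Suppose that $a_i$ and $a_j$ are chosen and $a_i<a_j$.
 The meet $b_i\wedge b_j$ lies in $[a_i,b_i]$, and it is not $b_i$ because $b_j$ comes before $b_i$.
 Thus it equals $a_i$.
 Since $m<b_i,b_j$, we get $m\leq a_i$, again a contradiction.
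\end{proof}

\section{Layers and Cells of Planar Posets}
\label{sec:cells}

A partition $X_1,\ldots,X_r$ of a set $X\subseteq P$ is \emph{ordered} if $x\leq y$ with $x\in X_i$ and $y\in X_j$ implies $i\leq j$.
If $X$ is convex, then so is every part of an ordered partition of $X$.
The components of a convex set are convex, and elements in different components are incomparable.

\begin{lemma}\label{lem:peeling}
 Let $X\subseteq P$ be a nonempty convex set with $p$ minimal elements.
 Then $X$ has an ordered partition into at most $1+\log_{4/3}p$ parts such that each component of each part has a minimum, and this minimum is a minimal element of $X$.
 The dual statement, for maximal elements and maxima, holds as well.
\end{lemma}

\begin{proof}
 Let $S$ be the set of minimal elements of $X$.
 For $s\in S$, let $V_s$ consist of all $x\in X$ for which $s$ is the only element of $S$ with $s\leq x$.
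 Each $V_s$ is a down-set of $X$ with minimum $s$, and hence connected.
 No cover joins two of these sets.
 Let $V$ be their union and let $Y$ be the set of minimal elements of $X\setminus V$.

 Consider $y\in Y$.
 All elements of $X$ covered by $y$ lie in $V$, and they do not all lie in one set $V_s$, since $y\notin V_s$.
 Select distinct $s,s'\in S$ such that $y$ covers an element of $V_s$ and an element of $V_{s'}$, and join $s$ and $s'$ by an edge.
 Doing this for all $y\in Y$ gives a graph on $S$ that is a minor of $G_P$.
 By the Four Color Theorem~\cite{RSST-97} it has an independent set $S_1$ of size at least $p/4$.
 Our first part is the down-set $X_1=\bigcup_{s\in S_1}V_s$, whose components are the sets $V_s$ with $s\in S_1$.

 We claim that the minimal elements of $X\setminus X_1$ are exactly those in $S\setminus S_1$.
 Let $x$ be minimal in $X\setminus X_1$.
 If $x\in V_s$ for some $s$, then $s\notin S_1$ and $x=s$.
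 Otherwise $x\in Y$, and both elements selected for $x$ belong to $S_1$.
 This contradicts the independence of $S_1$ and proves the claim.

 So $X\setminus X_1$ is convex and has at most $3p/4$ minimal elements, all of them minimal in $X$.
 If it is nonempty, we partition it by induction.
 The dual statement follows by turning the diagram upside down.
\end{proof}

Put $B=1+\log_{4/3}w$.

\begin{proposition}\label{prop:cells}
 The poset $P$ has an ordered partition into $q\leq B^2$ parts, which together have $N\leq wB$ components, such that each of these components $Z$ has a maximum $t_Z$ and a lower bound $s_Z\in P$.
\end{proposition}

\begin{proof}
 Apply Lemma~\ref{lem:peeling} to $P$ to get parts $X_1,\ldots,X_r$ with $r\leq B$.
 Each $X_i$ is convex and has at most $w$ maximal elements.
 By the dual statement it has an ordered partition into at most $B$ parts, whose components have maxima that are maximal in $X_i$.
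 In particular there are at most $w$ such components for each $i$.
 Each of them lies in one component of $X_i$, and the minimum of the latter is a lower bound.
 Concatenating the partitions of $X_1,\ldots,X_r$ finishes the proof.
\end{proof}

We fix such a partition.
Its parts are the \emph{layers} and their components are the \emph{cells}.
Every cell $Z$ is a connected convex subset of $[s_Z,t_Z]$.
A cover is \emph{internal} if its ends lie in one cell, and \emph{external} otherwise.
The head of an external cover lies in a later layer than its tail.

A \emph{cell order} lists the layers one after the other.
Within a layer it lists the cells one after the other, in any order, and within a cell $Z$ it follows the leftmost linear extension of $[s_Z,t_Z]$.
Every cell order is a linear extension of $P$.

For a cell $Z$, let $T_Z$ be the spanning tree of $Z$, rooted at $t_Z$, in which each $x\neq t_Z$ is joined to its parent by the leftmost cover that has tail $x$ and head in $Z$.
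The diagram orders the children of each vertex from left to right.
The following fact is standard for planar lattices, and we include the short argument.

\begin{lemma}\label{lem:postorder}
 Every cell order lists a cell $Z$ in the left-to-right postorder of $T_Z$.
\end{lemma}

\begin{proof}
 Let $x$ precede $y$ in the postorder.
 We need that $x<y$ or $x$ is left of $y$.
 This is clear if $y$ is an ancestor of $x$.
 Otherwise the tree paths $\pi_x$ and $\pi_y$ from $x$ and $y$ to the root first meet in a vertex $v\neq x,y$, and $\pi_x$ is left of $\pi_y$ at all common heights below $v$.
 If $x$ and $y$ are incomparable, this says that $x$ is left of $y$.
 If $y<x$, then a directed path from $y$ to $x$ lies in $Z$ by convexity.
 It starts on $\pi_y$ and ends strictly to its left, so it leaves $\pi_y$ to the left at some vertex.
 This contradicts the definition of $T_Z$.
\end{proof}

\section{Rainbows Meeting Few Cells}
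\label{sec:rainbows}

We start with a forbidden configuration that will be used three times.

\begin{lemma}\label{lem:K33}
 Let $\{x_1,x_2,x_3\}$ be an antichain with a common upper bound $t$, and let $U=\bigcup_i[x_i,t]$.
 Then there are no two disjoint connected sets $J_1,J_2\subseteq P\setminus U$ that both contain a neighbor in $G_P$ of every $x_i$.
\end{lemma}

\begin{proof}
 The set $J_3=\bigcup_i(x_i,t]$ is connected, avoids $x_1,x_2,x_3$, and contains a neighbor of each of them.
 Contracting $J_1$, $J_2$, and $J_3$ would exhibit $K_{3,3}$ as a minor of $G_P$.
\end{proof}

\begin{proposition}\label{prop:few-cells}
 Let $R$ be a rainbow in a cell order $L$.
 If the ends of the covers in $R$ lie in exactly $n$ cells, then $|R|\leq w+12n$.
\end{proposition}

\begin{proof}
 Each cell is consecutive in $L$.
 So the internal covers of $R$ are its innermost ones, and they all lie in the same cell.
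 By Lemma~\ref{lem:leftmost} there is an antichain $A$, possibly empty, consisting of one end of each of them.

 We sort the external covers of $R$ into \emph{groups}: the group \emph{from $Z$ to $Z'$} consists of those with tail in the cell $Z$ and head in the cell $Z'$.
 Every group is consecutive in $R$.
 Going from the inside of $R$ to the outside, each new group involves a cell that has not appeared before.
 Hence there are at most $n$ groups.

 Consider a group from $Z$ to $Z'$.
 All its ends lie in the interval $I=[s_Z,t_{Z'}]$.
 As ``left of'' does not depend on the interval, the leftmost linear extension of $I$ agrees with $L$ on the tails of the group, and also on its heads.
 It puts the tail of the innermost cover of the group before its head, so the group is a rainbow in this extension, too.
 By Lemma~\ref{lem:leftmost} we can choose one end of each cover of the group so as to get an antichain.

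 At most two of the chosen ends are tails.
 Indeed, three chosen tails $a_1,a_2,a_3$ would contradict Lemma~\ref{lem:K33} with $t=t_Z$, $J_1=Z'$, and $J_2=\bigcup_i[s_Z,a_i)$.
 Here $J_1$ avoids $J_2$ and $U$ because $Z'$ comes after $t_Z$ in $L$, and $J_2$ avoids $U$ because the $a_i$ form an antichain.
 In every group we discard the covers whose tail was chosen, at most $2n$ covers in total.
 We call the other external covers of $R$ \emph{kept}.
 Then:
 \begin{itemize}
  \item[$(\star)$] The heads of the kept covers of any one group form an antichain.
 \end{itemize}

 Let $W$ be the set of heads of all kept covers.
 In $L$, the tails of the external covers of $R$ precede $A\cup W$, and $A$ precedes $W$.
 Call $b\in W$ \emph{bad} if $r<b$ for some $r\in A\cup W$, and call any such $r$ a \emph{witness} for $b$.
 Deleting the bad elements from $A\cup W$ leaves an antichain.
 It therefore suffices to show that at most $10n$ elements are bad.
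 Let $ab$ be a kept cover in the group from $Z$ to $Z'$, and let $r$ be a witness for $b$.
 We distinguish three cases according to the cell containing $r$.

 \smallskip\noindent\emph{Case 1: $r\in Z'$.}
 By $(\star)$, the element $r$ does not come from the group of $ab$.
 As $r<_Lb$, it comes from a cover nested inside the whole group, so it precedes all heads of the group.
 Suppose that two kept heads $b',b''$ of the group precede $b$ in $L$.
 By $(\star)$, both are left of $b$.
 If $r$ were incomparable to $b'$, then it would be left of $b'$ and hence left of $b$, contrary to $r<b$.
 So $r<b'$, and likewise $r<b''$.
 Now $b,b',b''$ contradict Lemma~\ref{lem:K33} with $t=t_{Z'}$, $J_1=Z$, and $J_2=[r,b)\cup[r,b')\cup[r,b'')\subseteq Z'$.
 Thus this case occurs for at most two heads of each group, and for at most $2n$ heads in total.

 \smallskip\noindent\emph{Case 2: $r\in Z$.}
 Suppose that the group has three kept covers $a_ib_i$ whose heads have witnesses $r_i\in Z$, for $i=1,2,3$.
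 Put $t=t_{Z'}$ and
 \[
  J_1=\bigcup_i\,[s_Z,a_i], \qquad J_2=\bigcup_i\,\bigl([r_i,t_Z]\cup[r_i,b_i)\bigr).
 \]
 Both sets are connected and contain a neighbor of every $b_i$.
 They are disjoint because $a_1,a_2,a_3$ all precede $r_1,r_2,r_3$ in $L$.
 They also avoid $U=\bigcup_i[b_i,t]\subseteq Z'$: the elements of $J_1$ and of $[r_i,t_Z]$ precede $Z'$, and $[r_i,b_i)$ avoids $U$ by $(\star)$.
 This contradicts Lemma~\ref{lem:K33}.
 So this case, too, occurs for at most $2n$ heads.

 \smallskip\noindent\emph{Case 3: $r$ lies in a cell $K\neq Z,Z'$.}
 Then $K$ is one of the $n$ cells met by $R$, and $n\geq 3$.
 View the diagram as drawn on the sphere.
 Take the subgraph formed by the kept covers and the spanning trees of the $n$ cells, and contract each tree to a vertex.
 While the result is disconnected, join two of its components by a new edge without creating a crossing.
 We obtain a connected loopless plane multigraph $H$ on $n$ vertices, in which the new edges are bridges.
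 Every face of $H$ has length at least $2$, and by Euler's formula
 \[
  \sum_{F}\bigl(\operatorname{length}(F)-2\bigr)=2n-4,
 \]
 where $F$ ranges over the faces.
 So the faces of length at least $3$ have total length at most $3(2n-4)<6n$.
 It remains to show that the edge $ab$ is incident to one of these faces.

 Suppose not.
 Then the two faces at $ab$ are bounded by $ab$ and edges $a'b'$ and $a''b''$, respectively, which are parallel to $ab$ in $H$.
 These are kept covers of the same group, and they are distinct since $n\geq 3$.
 One side of the closed curve that they form contains the edge $ab$ and no vertex of $H$.
 Let $C$ be the cycle of $G_P$ consisting of $a'b'$, $a''b''$, the path from $a'$ to $a''$ in $T_Z$, and the path from $b'$ to $b''$ in $T_{Z'}$.
 Undoing the contractions, we see that $C$ separates the interior of the edge $ab$ from the cell $K$.

 Every vertex $x$ of $C$ in $Z'$ satisfies $x\geq b'$ or $x\geq b''$, and hence $x\not\leq b$ by $(\star)$.
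 In particular $b$ is not on $C$, so $C$ separates $b$ from $r$.
 A directed path from $r$ to $b$ must therefore contain a vertex $x$ of $C$.
 We have just seen that $x\notin Z'$.
 But $r$ comes after $a$ in $L$ and is not in $Z$, so it comes after all of $Z$.
 As $r\leq x$, we also have $x\notin Z$, a contradiction.

 \smallskip
 Altogether at most $2n+2n+6n=10n$ elements are bad.
\end{proof}

\section{Planar Posets of Bounded Width}
\label{sec:width}

We now order the cells of each layer at random.
The obstacle to a direct union bound is that the number of covers is not bounded in terms of $w$.
We overcome it by showing that the covers can attach to the cells in only few essentially different ways.

Consider $\ell$ external covers whose tails lie in $\ell$ different cells and whose heads are distinct.
Their \emph{pattern} records the following for every cell $Z$: take those of the covers that have their head in $Z$, sort them by the postorder of their heads in $T_Z$, and list the cells of their tails.
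Note that the pattern does not depend on a cell order.

\begin{lemma}\label{lem:patterns}
 There are at most $(48N)^\ell/\ell!$ patterns of $\ell$ covers.
 The same holds with the roles of heads and tails exchanged.
\end{lemma}

\begin{proof}
 For a cell $Z$, walk once around the tree $T_Z$ in the diagram, starting at the root and visiting the children of each vertex from left to right.
 The walk passes each external cover $e$ with an end $x\in Z$ exactly once, at a moment $\kappa(e)$.
 Let $\lambda(e)$ be the later moment at which the walk leaves $x$ for the last time.
 The moments $\lambda(e)$ are ordered according to the postorder of the ends in $Z$.

 If $e$ and $e'$ have distinct ends $x$ and $x'$ in $Z$, then the time intervals $[\kappa(e),\lambda(e)]$ and $[\kappa(e'),\lambda(e')]$ are disjoint or one contains the other.
 Indeed, they are disjoint if neither of $x,x'$ is a descendant of the other.
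 If $x'$ is a descendant of $x$, then the subtree of the child of $x$ that contains $x'$ is traversed either entirely before $\kappa(e)$, or entirely between $\kappa(e)$ and $\lambda(e)$.

 List the external covers at $Z$ in the order of $\kappa$, and label each with the cell containing its other end.
 A \emph{port} of $Z$ is a maximal run of consecutive covers with the same label.
 Since cells are disjoint and connected, planarity forbids a subsequence of labels $K,K',K,K'$ with $K\neq K'$.
 A sequence on $d$ symbols with no such subsequence and no two equal consecutive terms has length at most $2d$~\cite{DS-65}.
 So a cell adjacent to $d$ other cells has at most $2d$ ports.
 The adjacency graph of the cells is planar and thus has at most $3N$ edges.
 Hence there are at most $12N$ ports in total.

 Now take $\ell$ covers as in the definition of a pattern.
 For each of them, mark the port that contains it at the cell of its head.
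 These ports are distinct because their labels are, so there are at most $\binom{12N}{\ell}$ possibilities for the set of marked ports.
 If a cell $Z$ has $j$ marked ports, then they determine the tail cells of the $j$ corresponding covers, listed in the order of $\kappa$.
 Write an opening bracket at each of the $j$ moments $\kappa(e)$ and a closing bracket at each of the $j$ moments $\lambda(e)$.
 By the second paragraph, the two brackets of each cover are matched to each other in this word.
 So the word, for which there are at most $4^j$ possibilities, determines the same list in the order of $\lambda$.
 In total there are at most $\binom{12N}{\ell}4^\ell\leq (48N)^\ell/\ell!$ patterns.

 The argument did not use the direction of the covers, so it also proves the second statement.
\end{proof}

\begin{proposition}\label{prop:random}
 There is a cell order in which the ends of every rainbow lie in at most $55\sqrt{Nq}$ cells.
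\end{proposition}

\begin{proof}
 Order the cells of each layer uniformly at random, independently for the $q$ layers.
 Let $\ell=\lceil 27\sqrt{Nq}\,\rceil$.
 We bound the probability that some rainbow consists of $\ell$ external covers with tails in $\ell$ different cells.

 The innermost cover of such a rainbow joins two different layers.
 Hence all its tail cells lie in earlier layers than all its head cells.
 Fix a pattern with this property, and condition on the orders of the layers that contain its head cells.
 By Lemma~\ref{lem:postorder}, the pattern now determines in which order the $\ell$ heads appear.
 For the covers to form a rainbow, their tail cells have to appear in the opposite order.
 If $\ell_i$ of the tail cells lie in the $i$-th layer, this has conditional probability at most
 \[
  \prod_{i=1}^{q}\frac{1}{\ell_i!}\;\leq\;\frac{q^\ell}{\ell!},
 \]
 where the inequality follows from the multinomial theorem.
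 By Lemma~\ref{lem:patterns} and $\ell!\geq(\ell/e)^\ell$, the probability that such a rainbow exists is at most
 \[
  \frac{(48Nq)^\ell}{(\ell!)^2}\;\leq\;\Bigl(\frac{48e^2Nq}{\ell^2}\Bigr)^{\ell}\;\leq\;\Bigl(\frac{48e^2}{729}\Bigr)^{\ell}\;<\;\frac12 .
 \]
 Exchanging heads and tails gives the same bound for rainbows of $\ell$ external covers with heads in $\ell$ different cells.

 So some cell order has neither kind of rainbow.
 In this order, the external covers of any rainbow have their tails in at most $\ell-1$ cells and their heads in at most $\ell-1$ cells, while its internal covers lie in a single cell.
 The number of cells met is at most $2\ell-1\leq 55\sqrt{Nq}$.
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
 Take the layers and cells of Proposition~\ref{prop:cells}, so that $Nq\leq wB^3$, and take the cell order of Proposition~\ref{prop:random}.
 It is a linear extension of $P$.
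 By Proposition~\ref{prop:few-cells}, each of its rainbows has size at most
 $w+12\cdot 55\sqrt{Nq}\leq w+660\sqrt{w}\,B^{3/2}$.
\end{proof}

\section{Conclusions}

We have shown that the largest queue-number of a planar poset of width $w$ lies between $w$ and $w+O(\sqrt w\log^{3/2}w)$.
Whether the error term can be dropped, as Conjecture~\ref{conj:planar} asserts, we do not know.

Counting cells cannot bring the error term below order $\sqrt w$, as the following variant of an example from~\cite{HP-97} shows.
Take two chains $x_1<\cdots<x_w$ and $y_1<\cdots<y_w$, and add minimal elements $v_1,\ldots,v_w$ with covers $v_ix_i$ and $v_iy_{w+1-i}$.
For $w\geq2$ this poset has width $w$.
It is also planar: draw the covers at the $v_i$ as nested V-shapes with $v_1$ outermost, place the first chain to their left, and place the second chain inside the innermost one.
By the Erd\H{o}s--Szekeres theorem, every linear extension has a rainbow of size at least $\sqrt w$ whose tails are among the $v_i$, and no cell contains two of the $v_i$.
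Thus Proposition~\ref{prop:random} is tight up to logarithmic factors.
A substantially smaller error term would require showing that most cells met by a rainbow cause no loss in Proposition~\ref{prop:few-cells}.
We end with a weakening of Conjecture~\ref{conj:planar} that would already need such an argument.

\begin{question}
 Is there a constant $c$ such that every planar poset of width $w$ has queue-number at most $w+c$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABGKP-20}
J.~M. Alam, M.~A. Bekos, M.~Gronemann, M.~Kaufmann, and S.~Pupyrev.
Lazy queue layouts of posets.
In \emph{Graph Drawing and Network Visualization (GD 2020)}, pages 55--68. Springer, 2020. arXiv:2008.10336.

\bibitem{BFR-72}
K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts.
Partial orders of dimension 2.
\emph{Networks}, 2:11--28, 1972.

\bibitem{DS-65}
H.~Davenport and A.~Schinzel.
A combinatorial problem connected with differential equations.
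\emph{Amer. J. Math.}, 87:684--694, 1965.

\bibitem{DJMMUW-20}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4):22:1--22:38, 2020.

\bibitem{DW-04}
V.~Dujmovi\'c and D.~R. Wood.
On linear layouts of graphs.
\emph{Discrete Math. Theor. Comput. Sci.}, 6:339--358, 2004.

\bibitem{FUW-21}
S.~Felsner, T.~Ueckerdt, and K.~Wille.
On the queue-number of partial orders.
In \emph{Graph Drawing and Network Visualization (GD 2021)}, pages 231--241. Springer, 2021. arXiv:2108.09994.

\bibitem{HP-97}
L.~S. Heath and S.~V. Pemmaraju.
Stack and queue layouts of posets.
\emph{SIAM J. Discrete Math.}, 10(4):599--625, 1997.

\bibitem{HR-92}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{KR-75}
D.~Kelly and I.~Rival.
Planar lattices.
\emph{Canad. J. Math.}, 27:636--665, 1975.

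\bibitem{Kir-83}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM J. Comput.}, 12(1):28--35, 1983.

\bibitem{KMU-18}
K.~Knauer, P.~Micek, and T.~Ueckerdt.
The queue-number of posets of bounded width or height.
In \emph{Graph Drawing and Network Visualization (GD 2018)}, pages 200--212. Springer, 2018. arXiv:1806.04489.

\bibitem{Pup-22}
S.~Pupyrev.
Queue layouts of two-dimensional posets.
In \emph{Graph Drawing and Network Visualization (GD 2022)}, pages 353--360. Springer, 2023. arXiv:2208.12802.

\bibitem{RSST-97}
N.~Robertson, D.~Sanders, P.~Seymour, and R.~Thomas.
The four-colour theorem.
\emph{J. Combin. Theory Ser. B}, 70(1):2--44, 1997.

\bibitem{Zha-26}
C.~Zhang.
A quadratic lower bound on the queue number of two-dimensional posets.
arXiv:2612.19211, 2026.

\end{thebibliography}

\end{document}
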